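\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\dd{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Spectral stability of convective waves]{An elementary proof of spectral
stability for convective waves of the Richard-Gavrilyuk model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Rodrigues, Yang and
Zumbrun that a smooth, asymptotically constant convective wave of the
Richard-Gavrilyuk model is spectrally stable, or strongly so, exactly when its
endstates are. A monotone energy flux provides a nowhere vanishing solution of
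the eigenvalue equations, which splits the resolvent problem into two scalar
first-order equations. The argument needs no rate of convergence at infinity,
and it also yields strong spectral stability for discontinuous profiles.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In this note we revisit the spectral stability of \emph{convective waves} of
the Richard-Gavrilyuk model (RG), a refinement of the Saint-Venant equations
that keeps track of vorticity in a shallow layer running down an incline
\cite{RG}. These waves, found by Rodrigues, Yang and Zumbrun \cite{RYZ}, are
patterns of height and enstrophy carried by a fluid moving at uniform velocity.

The shape of such a pattern is almost arbitrary, and the main theorem of
\cite{RYZ} says that it has no bearing on stability. A smooth, asymptotically
constant wave is spectrally stable if and only if the friction coefficients
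satisfy $C_f\geq C_t$ and the Froude numbers of the endstates satisfy
$F_\pm\leq2$. It is strongly spectrally stable if and only if, in addition,
$F_\pm<2$.

The proof in \cite{RYZ} follows the generalized Sturm-Liouville strategy of
\cite{SYZ}, developed also in \cite{SZ,FRYZ}. The Fredholm theory of
asymptotically constant operators first reduces the question to one about
eigenvalues. The profile is then deformed to a constant, and general
perturbation theory lists the ways in which an eigenvalue could become unstable
during the deformation. Crossings at nonzero imaginary points are excluded by
exponential dichotomies, a Liouville transformation and an energy estimate.
Emergence from the origin needs a separate analysis, and the threshold
$F_\pm=2$ is left to a further limiting argument.

Here we fix the profile and the spectral parameter, and solve the resolvent
equation. Along any solution of the eigenvalue equations, a weighted energy
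flux is nondecreasing in $x$. We select a solution whose flux is nonpositive
on the whole line. This solution cannot vanish, and at \emph{both} infinities
it follows the spatial mode with the smaller real part. Its logarithmic
derivative therefore turns the resolvent problem into two scalar first-order
equations, whose solvability is read off from the limits of their coefficients.
Necessity, sufficiency and the threshold case come out together. No Fredholm
theory, dichotomy theorem, homotopy or analysis near the origin is involved:
the only facts about differential equations that we need are existence,
uniqueness and continuous dependence for linear systems.

The ingredients have a long history. For imaginary spectral parameters, the
integral of our flux identity is the energy estimate of \cite{RYZ}, which comes
from \cite{SYZ}; see \cite{SZ} for related quadratic-form arguments. The
selection of the solution is Weyl's limit-point construction \cite{We}, and
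limits of translates are commonly used in that theory \cite{Re}. Monotone
quadratic forms are a known route to dichotomies \cite{Co}, and reduction of
order by a nonvanishing solution is classical \cite{Ha}. Our contribution is to
observe that, in suitable variables, these devices replace the whole of the
scheme above. No result from these works is used in the proofs.

\medskip

The plan is as follows. Section~\ref{s:rg} recalls the model and its waves.
Section~\ref{s:smooth} proves the main result, Theorem~\ref{th:main}, with one
computation on the roots of a quadratic placed in Appendix~\ref{app:roots}. The
other two stability theorems of \cite{RYZ} then follow in a few lines each:
Theorem~\ref{th:conv} treats exponential weights, and Theorem~\ref{th:disc}, in
Section~\ref{s:discont}, treats discontinuous profiles, including the strong
stability that \cite{RYZ} left open. Section~\ref{s:disc} lists some remaining
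questions.

\section{The Richard-Gavrilyuk equations and their convective waves}\label{s:rg}

For the height $h$, the velocity $U$, and the large- and small-scale
enstrophies $\Phi$ and $\varphi$, the (RG) model reads
\begin{equation}\label{rg}
\begin{aligned}
h_t+(hU)_x&=0,&
(hU)_t+(hU^2+p)_x&=\hat gh-C|U|U,\\
(h\varphi)_t+(h\varphi U)_x&=0,&
(hE)_t+(hUE+Up)_x&=(\hat gh-C_f|U|U)U,
\end{aligned}
\end{equation}
where
\[
p=\frac{g'h^2}{2}+(\Phi+\varphi)h^3,\qquad
E=\frac{U^2+g'h+(\Phi+\varphi)h^2}{2},\qquad
C=\frac{C_f\varphi+C_t\Phi}{\Phi+\varphi},
\]
and $g',\hat g,C_f,C_t$ are positive constants. For smooth solutions with
$U>0$, and with a dot standing for $\partial_t+U\partial_x$, this is
\begin{equation}\label{rgdot}
\dot h=-hU_x,\qquad h\dot U=-p_x+\hat gh-CU^2,\qquad
\tfrac12h^3\dot\Phi=(C-C_f)U^3,\qquad \dot\varphi=0.
\end{equation}

A \emph{convective wave} is a solution
$(h,U,\Phi,\varphi)=(\bar h,c,0,\bar\varphi)(x-ct)$ with $c>0$. Set
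\[
b:=C_fc^2,\qquad d:=2C_fc,\qquad K:=\bar h^2(g'+3\bar h\bar\varphi).
\]
The only constraint on the profile is the balance of momentum
\begin{equation}\label{profile}
\bar p\,'=\frac{K}{\bar h}\,\bar h'+\bar h^3\bar\varphi'=\hat g\bar h-b.
\end{equation}

We call the profile \emph{smooth} if $\bar h$ and $\bar\varphi$ belong to
$C_b^\infty$, the space of functions that are bounded with all their
derivatives. We call it \emph{asymptotically constant} if $\bar h\to h_0$ and
$\bar\varphi\to\varphi_\pm$ at $\pm\infty$, in which case \eqref{profile}
forces $\hat gh_0=b$. This covers the exponentially convergent profiles of
\cite{RYZ}. As is implicit there, $\bar h$ and $\bar\varphi$ are bounded below
by positive constants.\footnote{When $C_f=C_t$, we use only that $\bar h$ and
$K$ are.} With $K_\pm:=K(\pm\infty)$, the Froude numbers of the endstates are
\begin{equation}\label{froude}
F_\pm:=\sqrt{\frac{\hat g}{C_f(g'+3h_0\varphi_\pm)}}=c\sqrt{\frac{h_0}{K_\pm}}\,.
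\end{equation}

\section{Spectral stability of smooth solutions}\label{s:smooth}

Throughout this section the profile is smooth and asymptotically constant.

\subsection{Linearized equations}

In the frame of the wave, the linearization of \eqref{rgdot} is the system
$W_t=LW$ for $W=(h,U,\Phi,\varphi)$ given by
\begin{equation}\label{lin}
\begin{aligned}
h_t&=-(\bar hU)',\\
\bar h\,U_t&=-(q+\bar h^3\Phi)'+\hat gh-d\,U+(C_f-C_t)c^2\bar\varphi^{-1}\Phi,\\
\Phi_t&=-\nu\,\Phi,\\
\varphi_t&=-\bar\varphi'\,U,
\end{aligned}
\end{equation}
where
\[
q:=\frac{K}{\bar h}\,h+\bar h^3\varphi,\qquad
\nu:=\frac{2(C_f-C_t)c^3}{\bar h^3\bar\varphi}.
\]

We keep the functional setting of \cite{RYZ}. Fix an integer $k\geq0$. For
$j=0,1$, let $Y_j$ be either $W^{k+j,r}(\R)$ with $1\leq r<\infty$, or the
space $BUC^{k+j}(\R)$ of functions with bounded, uniformly continuous
derivatives up to order $k+j$. In the latter case we put $r=\infty$. Elements
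of $Y_1$ are bounded and continuous. The operator $L$ acts on
$X=Y_0^2\times Y_1^2$ with domain $D=Y_1^4$. It is bounded from $D$ to $X$, so
$\lambda$ lies outside its spectrum $\sigma(L)$ exactly when
$\lambda-L:D\to X$ is bijective.

\begin{definition}\label{def:spec}
The wave is \emph{spectrally stable} if $\sigma(L)$ does not meet
$\{\Re\lambda>0\}$, and \emph{strongly spectrally stable} if $\sigma(L)$ does
not meet
\[
\Omega:=\{\lambda\in\CC\,;\ \Re\lambda\geq0,\ \lambda\neq0\}.
\]
\end{definition}

\subsection{Removal of the enstrophy modes}

Set $\mu:=\lambda(\lambda\bar h+d)$ and define $T:Y_1^2\to Y_0^2$ by
\begin{equation}\label{T}
T(U,w)=(T_1,T_2):=\Big(U'-\frac wK,\ \ w'-\frac bK\,w-\mu\,U\Big).
\end{equation}

\begin{lemma}\label{l:red}
If $C_f<C_t$, then $\sigma(L)$ meets $(0,\infty)$. If $C_f\geq C_t$ and
$\lambda\in\Omega$, then $\lambda-L$ is invertible if and only if $T$ is.
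\end{lemma}

\begin{proof}
The third component of $(\lambda-L)W$ is $(\lambda+\nu)\Phi$. If $C_f<C_t$,
pick any $x_0$ and take $\lambda=-\nu(x_0)>0$. This component then vanishes at
$x_0$ for every $W$, so $\lambda-L$ is not onto.

If $C_f\geq C_t$ and $\lambda\in\Omega$, then $|\lambda+\nu|\geq|\lambda|$. The
third resolvent equation thus determines $\Phi\in Y_1$, which enters the second
as a source in $Y_0$. It remains to solve for $(h,U,\varphi)\in Y_1^3$, given
$(G_1,G_2,G_4)\in Y_0^2\times Y_1$, the system
\[
\lambda h+(\bar hU)'=G_1,\qquad
(\lambda\bar h+d)U+q'-\hat gh=G_2,\qquad
\lambda\varphi+\bar\varphi'U=G_4.
\]
Replace the unknown $h$ by
\begin{equation}\label{w}
w:=-\lambda q-(\hat g\bar h-b)\,U.
\end{equation}
Using \eqref{profile}, replace the first two equations by the combinations
\[
KU'-w=\frac K{\bar h}\,G_1+\bar h^3G_4,\qquad
\mu U+bU'-w'=\hat g\,G_1+\lambda G_2.
\]
Since $\lambda\neq0$, these changes of unknowns and of data are automorphisms
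of $Y_1^3$ and of $Y_0^2\times Y_1$. The new left-hand sides are $KT_1$ and
$bT_1-T_2$. They do not involve $\varphi$, which the last equation determines
in $Y_1$.
\end{proof}

\begin{remark}
In terms of the particle displacement $U/\lambda$, the quantity
$-w/\lambda=q+\bar p\,'\,U/\lambda$ is the usual Lagrangian perturbation of the
pressure. Eliminating $w$ from $T(U,w)=0$ gives $(KU')'-bU'=\mu U$, the
second-order eigenvalue equation of \cite{RYZ}. The closely related variable
$KU'-bU$ is used in \cite[Section~6.2]{RYZ} to pass to the limit in mollified
profiles.
\end{remark}

\subsection{Reduction to scalar equations}

Let $\lambda\in\Omega$. The limit at $\pm\infty$ of the system $T(U,w)=0$ has
solutions $e^{\gamma x}(1,K_\pm\gamma)$, where
\begin{equation}\label{char}
K_\pm\gamma^2-b\gamma=\mu_0:=\lambda(\lambda h_0+d).
\end{equation}
As $\Im\mu_0=(2h_0\Re\lambda+d)\,\Im\lambda$, the number $\mu_0$ is either
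nonreal or positive. Hence the two roots lie strictly on opposite sides of the
line $\Re\gamma=b/(2K_\pm)$. The left one is
\begin{equation}\label{gamma}
\gamma_\pm:=\frac{b-\sqrt{b^2+4K_\pm\mu_0}}{2K_\pm},\qquad
\Re\gamma_\pm<\frac{b}{2K_\pm},
\end{equation}
with the principal square root. The next lemma is the heart of the proof. It
holds whatever the Froude numbers.

\begin{lemma}\label{l:key}
For every $\lambda\in\Omega$, the Riccati equation
\begin{equation}\label{ric}
m'=\mu+\frac{m(b-m)}{K}
\end{equation}
has a solution $m\in C_b^\infty(\R)$ with $m/K\to\gamma_\pm$ at $\pm\infty$.
\end{lemma}

\begin{proof}
Consider solutions $y=(U,w)$ of the differential system $T(U,w)=0$, with no
condition at infinity. Writing $^*$ for complex conjugation, set
\[
J:=\Re\big(w\,(\lambda U)^*\big),\qquad
\rho(x):=\exp\Big(-\int_0^x\frac bK\Big).
\]
Since $\mu\lambda^*=|\lambda|^2(\lambda\bar h+d)$, differentiation gives
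\begin{equation}\label{flux}
(\rho J)'=\rho\,\Big((\bar h\,\Re\lambda+d)\,|\lambda U|^2
+\frac{\Re\lambda}{K}\,|w|^2\Big)\ \geq\ d\,\rho\,|\lambda U|^2 .
\end{equation}

Let $y_n=(U_n,w_n)$ be a solution with $U_n(n)=0$, normalized by $|y_n(0)|=1$.
By \eqref{flux} it has $J\leq0$ on $(-\infty,n]$. Along a subsequence $y_n(0)$
converges, and in the limit we obtain a nonzero solution $y=(U,w)$ with
$J\leq0$ on $\R$.

This $U$ has no zero. Indeed, if $U(x_0)=0$, then on $[x_0,\infty)$ the
function $\rho J$ starts from $0$, is nondecreasing and is nonpositive. It
therefore vanishes there. By \eqref{flux} so does $U$, and then so does
$w=KU'$, contradicting $y\neq0$. Thus $m:=w/U$ is defined on $\R$, and it
solves \eqref{ric}.

Now let $x_n\to\pm\infty$. By continuous dependence, a subsequence of
$y(x_n+\cdot)/|y(x_n)|$ converges locally uniformly to a nonzero solution
$(U_\infty,w_\infty)$ of the limiting constant-coefficient system, again with
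$J\leq0$ on $\R$. Integrating \eqref{flux} for that system, we find
\[
\int_0^\infty e^{-bx/K_\pm}\,|U_\infty(x)|^2\dd x<\infty .
\]
This excludes the root of \eqref{char} with $\Re\gamma>b/(2K_\pm)$. So
$(U_\infty,w_\infty)$ is a multiple of $e^{\gamma_\pm x}(1,K_\pm\gamma_\pm)$,
and $m(x_n)\to K_\pm\gamma_\pm$ along the subsequence. As $(x_n)$ was
arbitrary, $m\to K_\pm\gamma_\pm$ at $\pm\infty$. In particular $m$ is bounded,
and by \eqref{ric} so are all its derivatives.
\end{proof}

With this $m$, take $z:=w-mU$ as a new unknown in \eqref{T}. By \eqref{ric},
\begin{equation}\label{tri}
T_1=\Big(\partial_x-\frac mK\Big)U-\frac zK,\qquad
T_2-mT_1=\Big(\partial_x-\frac{b-m}{K}\Big)z .
\end{equation}
The system is now triangular, and its diagonal entries are handled by an
integrating factor.

\begin{lemma}\label{l:scalar}
Let $a\in C_b^\infty(\R)$ have limits $a_\pm\in\CC$ at $\pm\infty$. Then
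$\partial_x-a:Y_1\to Y_0$ is invertible if and only if
$(\Re a_+)(\Re a_-)>0$. If $\Re a_+$ or $\Re a_-$ vanishes, it is not even
bounded below.
\end{lemma}

\begin{proof}
Let $A(x):=\int_0^xa$. If both real parts are negative, there are $M,\eta>0$
such that $|e^{A(x)-A(s)}|\leq Me^{-\eta(x-s)}$ for $s\leq x$. The homogeneous
solution $e^A$ is then unbounded, which gives injectivity. For $f\in Y_0$, the
function
\[
v(x):=\int_{-\infty}^xe^{A(x)-A(s)}f(s)\dd s
\]
is in $L^r$ by Young's inequality, and the equation $v'=av+f$ puts it in $Y_1$.
If both real parts are positive, change $x$ to $-x$.

If they have opposite signs, one of $e^{A}$ and $e^{-A}$ decays exponentially
at both ends. In the first case $e^A$ is in the kernel. In the second,
$\int_\R e^{-A}f=0$ for every $f$ in the range.

Finally, suppose for instance that $\Re a_+=0$. Take
$0\neq\chi\in C_c^\infty((1,2))$ and $v_n(x):=\chi(x/n)e^{a_+x}$, so that
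$\|v_n\|_{L^r}=n^{1/r}\|\chi\|_{L^r}$. At $+\infty$, the function $a-a_+$ tends
to zero, and by interpolation so do its derivatives. Hence
\[
v_n'-av_n=(a_+-a)\,v_n+n^{-1}\chi'(x/n)\,e^{a_+x}
\]
is $o(n^{1/r})$ in $Y_0$.
\end{proof}

\subsection{Standard spectral stability}

Only the sign of $\Re\gamma_\pm$ remains to be found. For
$\lambda=\alpha+i\beta\in\Omega$, taking real and imaginary parts in
\eqref{char} (see Appendix~\ref{app:roots}) shows that $-\Re\gamma_\pm$ is a
positive multiple of
\begin{equation}\label{Delta}
\Delta_\pm(\lambda):=\alpha\,(h_0\alpha+d)
+h_0\beta^2\left[\frac{4}{F_\pm^2}\Big(1+\frac{2h_0\alpha}{d}\Big)^2-1\right].
\end{equation}
We can now prove \cite[Theorem~5.5]{RYZ}, together with a formula for the
spectrum.

\begin{theorem}\label{th:main}
A smooth, asymptotically constant convective wave is spectrally stable if and
only if
\[
C_f\geq C_t,\qquad F_+\leq2,\qquad F_-\leq2,
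\]
and strongly spectrally stable if and only if
\[
C_f\geq C_t,\qquad F_+<2,\qquad F_-<2.
\]
More precisely, whenever $C_f\geq C_t$,
\begin{equation}\label{spec}
\sigma(L)\cap\Omega=\{\lambda\in\Omega\,;\ \Delta_+(\lambda)\,\Delta_-(\lambda)\leq0\}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:red}, we may assume $C_f\geq C_t$ and study $T$ for
$\lambda\in\Omega$. In \eqref{tri}, the coefficient $(b-m)/K$ has limits
$b/K_\pm-\gamma_\pm$, whose real parts are positive by \eqref{gamma}. By
Lemma~\ref{l:scalar}, the equation for $z$ is always uniquely solvable. Hence
$T$ is invertible exactly when $\partial_x-m/K$ is, that is, when
$(\Re\gamma_+)(\Re\gamma_-)>0$. This is \eqref{spec}.

Now inspect \eqref{Delta} at either endstate. If $F_\pm\leq2$, then
$\Delta_\pm>0$ for $\alpha>0$. For $\alpha=0$ and $\beta\neq0$, $\Delta_\pm$ is
positive if $F_\pm<2$ and zero if $F_\pm=2$. If $F_\pm>2$, the bracket is
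negative for some small $\alpha>0$, and then $\Delta_\pm=0$ for a suitable
$\beta$. Both criteria follow.
\end{proof}

\subsection{Convective spectral stability}

Following \cite[Appendix~A.2]{RYZ}, consider weights of exponential type:
functions $\omega>0$ such that $\theta:=\omega'/\omega$ lies in $C_b^\infty$
and has limits $\theta_\pm$. Stability is called \emph{extended convective} if
it holds in the norm $\|\omega W\|_X$ for some such $\omega$, and
\emph{convective} if one can also take $\inf\omega>0$. For these weights we
recover \cite[Theorem~5.7]{RYZ}.

\begin{theorem}\label{th:conv}
For a smooth, asymptotically constant convective wave, extended convective
spectral stability, strong or not, is equivalent to $C_f\geq C_t$. Under this
condition, convective spectral stability is equivalent to $F_+\leq2$, and its
strong version to $F_+<2$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:red} and \eqref{tri} are unaffected by the weight. Conjugation by
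$\omega$ adds $\theta$ to both $m/K$ and $(b-m)/K$. So $C_f\geq C_t$ is
necessary, and $T$ is invertible as soon as
\[
\Re\gamma_\pm+\theta_\pm<0<b/K_\pm-\Re\gamma_\pm+\theta_\pm .
\]
By \eqref{gamma}, the choice $\theta_\pm=-b/(2K_\pm)$ achieves this on all of
$\Omega$. If we keep this $\theta_-$ and take $\omega=1$ near $+\infty$, then
$\inf\omega>0$ and the condition becomes $\Delta_+>0$. This gives all the
sufficiency statements.

Conversely, $\inf\omega>0$ forces $\theta_+\geq0$. If $F_+>2$ (respectively
$F_+=2$), then $\Re\gamma_++\theta_+$ is nonnegative at some point of
$\{\Re\lambda>0\}$ (respectively of $\Omega$). It tends to $-\infty$ as
$\lambda\to+\infty$, so it vanishes somewhere in the same connected set. There
$T$ is not bounded below, as one sees from Lemma~\ref{l:scalar} by taking $z=0$
in \eqref{tri}.
\end{proof}

\section{Stability of discontinuous solutions}\label{s:discont}

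Let the profile now be asymptotically constant, and smooth on each component of
$\R\setminus\Sigma$, where $\Sigma$ is finite. Equation \eqref{profile} holds
off $\Sigma$ and $\bar p$ is continuous, so $\bar h$ and $\bar\varphi$ jump at
the same points. The spaces $Y_j$ are taken on each component separately. At a
point of $\Sigma$, we write $f^\pm$ for one-sided limits and $[f]=f^+-f^-$.

We use the linearized problem of \cite[Section~6.1]{RYZ}. Each discontinuity
has a displacement $\psi$, and $W$ solves \eqref{lin} off $\Sigma$. The
linearized Rankine-Hugoniot conditions say that the discontinuity moves with
the fluid and that velocity and pressure are continuous across it. Since
$[\bar p\,']=\hat g[\bar h]$, they read
\[
\psi_t=U^+,\qquad [U]=0,\qquad [q+\bar h^3\Phi]+\hat g[\bar h]\psi=0 .
\]
Accordingly, $\lambda$ is outside the spectrum when the map
\begin{equation}\label{discmap}
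(W,\psi)\longmapsto\big((\lambda-L)W,\ \ \lambda\psi-U^+,\ \ [U],\ \
[q+\bar h^3\Phi]+\hat g[\bar h]\psi\big)
\end{equation}
is bijective from $D\times\CC^\Sigma$ to $X\times(\CC^\Sigma)^3$.

The criterion for spectral stability is obtained in \cite[Theorem~6.1]{RYZ} by
mollifying the profile. That argument does not exclude nonzero imaginary
eigenvalues. Ours applies directly, because \eqref{T} contains no derivative of
the profile.

\begin{theorem}\label{th:disc}
All the conclusions of Theorem~\ref{th:main}, including the criterion for
strong spectral stability, hold for asymptotically constant, piecewise smooth
convective waves with finitely many discontinuities.
\end{theorem}

\begin{proof}
The case $C_f<C_t$ and the elimination of $\Phi$ and $\varphi$ are as in
Lemma~\ref{l:red}, with $x_0\notin\Sigma$. From \eqref{w},
\[
[w]=-\lambda\big([q]+\hat g[\bar h]\psi\big)
+\hat g[\bar h]\,(\lambda\psi-U^+)-(\hat g\bar h^--b)\,[U].
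\]
Prescribing the last three entries of \eqref{discmap} therefore amounts to
prescribing $[U]$, $[w]$ and $\lambda\psi-U^+$, the last of which merely
determines $\psi$. Subtracting a compactly supported, piecewise smooth
function, we reduce to $[U]=[w]=0$. We must thus invert $T$ on continuous pairs
$(U,w)$.

For such pairs $J$ is continuous, so \eqref{flux} still makes $\rho J$
nondecreasing on $\R$ along solutions. The proof of Lemma~\ref{l:key} gives a
continuous, piecewise $C_b^\infty$ function $m$ with the same limits, and
$z=w-mU$ is continuous. The proof of Lemma~\ref{l:scalar} applies word for word
to piecewise $C_b^\infty$ coefficients $a$ and continuous $v\in Y_1$. We
conclude as in Theorem~\ref{th:main}.
\end{proof}

\section{Discussion and open problems}\label{s:disc}

The proof shows why the interior of a convective wave is irrelevant to its
spectral stability. After Lemma~\ref{l:red}, the interior enters only through
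\eqref{flux}, which needs nothing beyond the positivity of $\bar h$, $K$ and
$d$. The local Froude number may well exceed $2$ on a long interval.

For periodic waves, the first part of the proof of Lemma~\ref{l:key} still
gives a global solution of \eqref{ric}. We have, however, no counterpart of
\eqref{Delta} for the mean of $\Re m/K$, and so no explicit stability
criterion. We have also made no attempt to bound the resolvent uniformly in
$\lambda$. Such bounds would be a first step toward the problem of nonlinear
stability raised in \cite{RYZ}.

\appendix

\section{Hydrodynamic stability}\label{app:roots}

We verify the claim made at \eqref{Delta}. Write $\gamma_\pm=s+i\xi$. By
\eqref{char},
\[
\Re\mu_0=s(K_\pm s-b)-K_\pm\xi^2,\qquad \Im\mu_0=\xi\,(2K_\pm s-b),
\]
and therefore
\[
\Re\mu_0+\frac{K_\pm}{b^2}(\Im\mu_0)^2
=-s\,(b-K_\pm s)\Big(1+\frac{4K_\pm^2\xi^2}{b^2}\Big).
\]
By \eqref{gamma}, the right-hand side is a positive multiple of $-s$. On the
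other hand, for $\lambda=\alpha+i\beta$,
\[
\Re\mu_0=\alpha(h_0\alpha+d)-h_0\beta^2,\qquad \Im\mu_0=\beta\,(2h_0\alpha+d),
\]
while $K_\pm d^2/b^2=4K_\pm/c^2=4h_0/F_\pm^2$ by \eqref{froude}. So the
left-hand side is $\Delta_\pm(\lambda)$.

\end{document}
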